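\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\newcommand{\A}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\T}{\mathbf T}
\newcommand{\dbar}{\bar\partial}
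\newcommand{\OOm}{\overline\Omega}
\newcommand{\pOm}{\partial\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Spectral triples and Toeplitz operators\\ on weakly pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Engli\v s, Falk and Iochum attached spectral triples of dimension $n$ to the Toeplitz operators on a smoothly bounded strictly pseudoconvex domain in $\C^n$, and one of dimension $n+1$ to its Berezin--Toeplitz quantization. We treat general smoothly bounded pseudoconvex domains. The dimension is never less than $n$. For both algebras, a regular triple attains the value $n$ as soon as the boundary carries a Reeb field. On the Bergman space of a convex or finite type domain a finite dimension is always possible, but real-analytic domains in $\C^2$ can force it to grow linearly with the type. In general there is a triple whose eigenvalue counting function grows at most exponentially, and this is optimal for every $n\ge2$.
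\end{abstract}

\section{Introduction}

The aim of this paper is to find out how far the construction of spectral triples from Toeplitz operators depends on the strict pseudoconvexity of the domain $\Omega\subset\C^n$, and how small the dimension of such a triple can be.

In a spectral triple $(\A,\cH,\DD)$, the selfadjoint operator $\DD$ has compact resolvent and commutes with $\A$ up to bounded operators. The dimension is the growth exponent of the number $\cN_\DD(\lambda)$ of eigenvalues in $[-\lambda,\lambda]$. For $\Omega$ smoothly bounded and strictly pseudoconvex, Engli\v s, Falk and Iochum constructed regular triples of dimension $n$ for the Toeplitz operators on weighted Bergman spaces \cite[Proposition 5.4]{EFI}, and a triple of dimension $n+1$ for the Berezin--Toeplitz quantization \cite[Proposition 6.1, Theorem 6.2]{EFI}. Falk \cite{Falk} later studied weighted direct sums of such triples on the ball, and found dimensions in $[n+1,\infty)$. The proofs in \cite{EFI} rest on the calculus of Boutet de Monvel and Guillemin, which needs a nondegenerate Levi form.

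The statement one would hope for is that dimension $n$ can be reached on every smoothly bounded pseudoconvex domain. This turns out to be false, even for real-analytic boundaries. Let $d(\Omega)$ be the infimum of the dimensions of all spectral triples for the Toeplitz operators with smooth symbols on the Bergman space. We prove the following.
\begin{itemize}
\item[--] Always $d(\Omega)\ge n$ (Theorem \ref{lower}).
\item[--] There is a regular triple of dimension $n$ if $\pOm$ has a Reeb field (Theorem \ref{reeb}). This covers the strictly pseudoconvex domains and many others, including some of infinite type.
\item[--] One has $d(\Omega)\le2n$ if $\Omega$ is convex, and $d(\Omega)<\infty$ if $\Omega$ has finite type. In $\C^2$, $d(\Omega)$ is at most the type, and this is sharp up to an absolute constant (Theorems \ref{finite} and \ref{analytic}).
\item[--] There is always a triple with $\cN_\DD(\lambda)\le Ce^{2n\lambda}$. For each $n\ge2$ there is a domain on which every triple has $\cN_\DD(\lambda)\ge e^{c\lambda}$ for large $\lambda$ (Proposition \ref{log} and Theorem \ref{expo}).
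\item[--] The first, second and fourth statements hold also for the Berezin--Toeplitz quantization (Theorem \ref{star}). In particular, in the setting of \cite{EFI} the optimal dimension is $n$ rather than $n+1$.
\end{itemize}
We do not treat the Hardy space or the weights of negative order which are allowed in \cite{EFI}.

The tools are $L^2$ estimates for $\dbar$. The use of transverse vector fields comes from the regularity theory of the Bergman projection \cite{Barrett,BS1,BS2}, and passing to a logarithm to obtain bounded commutators is a known device \cite{GMR}. That growth and nonamenability restrict summability goes back to Connes \cite{Connes} and Voiculescu \cite{Voi}. Our examples are cut out of a noncompact version of the Levi-flat disc bundle of Diederich and Ohsawa \cite{DO,Adachi}, and the lower bounds follow eigenvectors of adjoint multiplication operators, in the spirit of Cowen and Douglas \cite{CD}.

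Section \ref{prelim} fixes notation and lists the estimates we quote. The general lower bound is proved in Section \ref{seclower}, the triples are constructed in Section \ref{sectriples}, and the examples occupy Section \ref{secex}. The last section deals with the star product, and corrects a point in the formulation of \cite[Theorem 6.2]{EFI}.

\section{Bergman spaces and Toeplitz operators}\label{prelim}

\subsection{Notations and definitions}

Throughout, $\Omega\subset\C^n$ is a bounded pseudoconvex domain with smooth boundary, and $r\in C^\infty(\OOm)$ is a defining function which is positive in $\Omega$. We write $r_j=\partial_jr$, $r_{\bar k}=\dbar_kr$, and so on. A weight is a function
\[
 w=r^mg,\qquad m\ge0,\quad g\in C^\infty(\OOm),\quad g>0\text{ on }\OOm .
\]
Let $P$ be the orthogonal projection of $L^2(w):=L^2(\Omega,w)$ onto the space $A^2_w$ of its holomorphic elements, and $P^\perp:=1-P$. The Toeplitz operators are $\T_fu:=P(fu)$, $u\in A^2_w$, and $\A_B$ is the algebra generated by those with $f\in C^\infty(\OOm)$. We denote by $K_\zeta$ the reproducing kernel at $\zeta$, and set $k_\zeta:=K_\zeta/\|K_\zeta\|$ and $\widetilde A(\zeta):=\ip{Ak_\zeta}{k_\zeta}$. The letters $c,C$ stand for positive constants, and $\approx$ means comparability.

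For a selfadjoint $\DD$ and a bounded $a$, put
\[
 \Lip_\DD(a):=\sup_{s\ne0}|s|^{-1}\|e^{is\DD}ae^{-is\DD}-a\| .
\]
This is finite exactly when $a$ preserves $\dom\DD$ and $[\DD,a]$ is bounded. It then equals $\|[\DD,a]\|$, and we call $a$ \emph{Lipschitz}. Lipschitz operators form a $*$-algebra which is stable under holomorphic functional calculus. If an orthogonal projection $E$ is Lipschitz, then $\DD$ is a bounded perturbation of $E\DD E\oplus E^\perp\DD E^\perp$. So $E\DD E$ is selfadjoint on the range of $E$, and
\begin{equation}\label{compress}
 [E\DD E,EaE]=E[\DD,EaE]E .
\end{equation}

\begin{definition}
A $*$-algebra $\A$ of operators on $\cH$ and a selfadjoint $\DD$ with compact resolvent form a \emph{spectral triple} if all elements of $\A$ are Lipschitz. Its \emph{dimension} is
\[
 \inf\{d>0:\Tr(1+|\DD|)^{-d}<\infty\}=\limsup_{\lambda\to\infty}\frac{\log\cN_\DD(\lambda)}{\log\lambda}.
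\]
It is \emph{regular} if $\A$ and $[\DD,\A]$ lie in the domain of all powers of $\ad_{|\DD|}=[|\DD|,\cdot\,]$. We let $d(\Omega)$ be the infimum of the dimensions of the triples $(\A_B,A^2_w,\DD)$ for $w=1$.
\end{definition}

\begin{lemma}\label{count}
If $\|u\|^2\le C_0\int_{r\ge\eps}|u|^2w$ for all $u$ in a subspace $S\subset A^2_w$, then $\dim S\le CC_0\,\eps^{-n}$.
\end{lemma}

\begin{proof}
The mean value inequality on a polydisc with radii $cr,c\sqrt r,\dots,c\sqrt r$ gives $\|K_\zeta\|^2w(\zeta)\le Cr(\zeta)^{-n-1}$. Summing the hypothesis over an orthonormal family, we get $\dim S\le C_0\int_{r\ge\eps}\|K_\zeta\|^2w$.
\end{proof}

\subsection{$L^2$ estimates}

By \cite{DF} there are a defining function $r_0$ and $\eta_0>0$ such that $-r_0^{\eta_0}$ is plurisubharmonic, that is,
\begin{equation}\label{df}
 i\partial\dbar\log(1/r_0)\ge\eta_0\,r_0^{-2}\,i\partial r_0\wedge\dbar r_0 .
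\end{equation}
Thus every weight is comparable to $e^{-\phi}$ with $\phi=m\log(1/r_0)$ plurisubharmonic. In the following list, $U\subset\C^n$ is bounded and pseudoconvex, $\phi$ is plurisubharmonic, and the norms are those of $L^2(U,e^{-\phi})$.

\begin{itemize}
\item[(H)] \cite{Ho} If $\alpha$ is a closed $(0,1)$-form, then $\dbar u=\alpha$ has a solution with $\|u\|\le C\|\alpha\|$, where $C$ depends only on the diameter of $U$. If $n=1$ and $\phi$ is smooth, there is a solution with $\|u\|\le C\|\alpha/\sqrt{\Delta\phi}\|$ and $C$ absolute.
\item[(D)] \cite{DoF,BC} If $\psi$ is smooth with $i\partial\psi\wedge\dbar\psi\le i\partial\dbar\psi$, and $\alpha=a\,\dbar\psi$ is closed, then there is a solution with $\|u\|\le C\|a\|$ and $C$ absolute.
\item[(S)] \cite{Skoda} If $u,\Phi_1,\dots,\Phi_n$ are holomorphic, $|\Phi|\le1$, and $I:=\int|u|^2|\Phi|^{-2n-1}e^{-\phi}<\infty$, then $u=\sum\Phi_ju_j$ with $u_j$ holomorphic and $\sum\|u_j\|^2\le C_nI$.
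\item[(OT)] \cite{OT} For $\phi=0$, a square-integrable holomorphic function on a hyperplane section of $U$ has a holomorphic extension to $U$, with a bound on the norm depending only on the diameter of $U$.
\end{itemize}
Now let $U=\{\rho<0\}$ have smooth boundary, let $\phi\in C^\infty(\overline U)$ be any real function, and put $d\sigma:=dS/|\nabla\rho|$. A $(0,1)$-form $\beta$ which is smooth on $\overline U$ lies in $\dom\dbar^*$ exactly when $\sum\rho_k\beta_k=0$ on $\partial U$. Such forms are dense in $\dom\dbar\cap\dom\dbar^*$ for the graph norm, and satisfy \cite{Ho}
\begin{equation}\label{mkh}
 \|\dbar\beta\|^2+\|\dbar^*\beta\|^2=\sum\|\dbar_j\beta_k\|^2+\int_U\sum\phi_{j\bar k}\beta_j\bar\beta_k\,e^{-\phi}+\int_{\partial U}\sum\rho_{j\bar k}\beta_j\bar\beta_k\,e^{-\phi}d\sigma .
\end{equation}

Put $\vartheta\beta:=-w^{-1}\sum\partial_k(w\beta_k)$. Let $\cV$ be the Hilbert space of those $\beta\in L^2(w)^n$ for which $\vartheta\beta$, $r^{-1}\sum r_k\beta_k$ and all $\dbar_j\beta_k$ belong to $L^2(w)$. It does not depend on the choice of $r$.

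\begin{lemma}\label{onto}
Every $v\in(A^2_w)^\perp$ has the form $\vartheta\beta$ with $\beta\in\cV$.
\end{lemma}

We postpone the proof to the Appendix.

\section{A lower bound for the spectral dimension}\label{seclower}

Let $\DD$ be a selfadjoint operator on $A^2_w$ with compact resolvent, for which $\T_{z_1},\dots,\T_{z_n}$ are Lipschitz. Fix $\varphi\in C_c^\infty(-1,1)$ with $0\le\varphi\le1=\varphi(0)$, and put $A:=\varphi(\DD/\lambda)$. Writing $\varphi$ as a Fourier integral, we have
\begin{equation}\label{A}
 0\le A\le1,\qquad\Tr A\le\cN_\DD(\lambda),\qquad\|[A,\T_{z_j}]\|\le C/\lambda,\qquad A\to1\text{ strongly as }\lambda\to\infty .
\end{equation}

\begin{lemma}\label{division}
Let $\Phi:\Omega\to\B^n$ be holomorphic with $\Phi(\zeta)=0$. Assume that $\int|u|^2|\Phi|^{-2n-1}w\le C_\zeta^2\|u\|^2$ for all $u\in A^2_w$ vanishing at $\zeta$. Then, for all $y\in A^2_w$,
\[
 \dist(y,\C k_\zeta)\le CC_\zeta\sum_j\|\T_{\Phi_j}^*y\|,\qquad\text{and}\qquad
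 \|(A-\widetilde A(\zeta))k_\zeta\|\le CC_\zeta\sum_j\|[A,\T_{\Phi_j}]\| .
\]
\end{lemma}

\begin{proof}
Let $u$ be the component of $y$ orthogonal to $k_\zeta$. By (S), $u=\sum\Phi_ju_j$ with $\|u_j\|\le CC_\zeta\|u\|$. The first inequality follows from $\|u\|^2=\ip uy=\sum\ip{u_j}{\T_{\Phi_j}^*y}$. For the second, take $y=Ak_\zeta$ and use $\T_{\Phi_j}^*k_\zeta=0$.
\end{proof}

\begin{theorem}\label{lower}
For $\DD$ as above, $\cN_\DD(\lambda)\ge c\lambda^n$ for all large $\lambda$. In particular, every spectral triple $(\A_B,A^2_w,\DD)$ has dimension at least $n$.
\end{theorem}

\begin{proof}
Let $p_0$ be a point of $\OOm$ farthest from the origin. After a dilation, $|p_0|=1/2$. For $p$ in a small compact neighborhood $W$ of $p_0$ in $\pOm$, the domain lies in a ball of radius $1$ tangent to $\pOm$ at $p$. This holds near $p_0$ because the principal curvatures of $\pOm$ exceed $3/2$ there, and elsewhere by compactness. For $0<t\le t_0$, let $\zeta=\zeta(p,t)$ be the point at distance $t$ from $p$ on the inner normal.

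Choose unitary affine coordinates in which the ball is $\B^n$ and $\zeta=(b,0,\dots,0)$, $b=1-t$. Put
\[
 G:=(1-bz_1)^{-1},\qquad\Phi_1:=(z_1-b)G,\qquad\Phi_j:=\sqrt{1-b^2}\,z_jG\quad(j\ge2).
\]
Then $\Phi$ is an automorphism of $\B^n$ sending $\zeta$ to $0$. For a small fixed $c$, the set $\{|\Phi|<c\}$ is an ellipsoid of size about $ct$ in the variable $z_1$ and $c\sqrt t$ in the others. It lies in $\Omega$, and on it $r\approx t$ and the Jacobian of $\Phi$ is comparable to a constant. The Schwarz lemma in the coordinates $\Phi$ now shows that Lemma \ref{division} applies with $C_\zeta\le C$, uniformly in $p$ and $t$.

Identify bounded holomorphic functions with their multiplication operators. We have $\|G\|\le1/t$ and
\[
 [A,\Phi_1]=(1-b^2)\,G[A,z_1]G,\qquad[A,\Phi_j]=\sqrt{1-b^2}\,[A,z_j]G+b\,\Phi_j[A,z_1]G .
\]
Hence
\begin{equation}\label{eigen}
 \|(A-\widetilde A(\zeta))k_\zeta\|\le C/(\lambda t).
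\end{equation}
Let $\zeta'=\zeta(p,t')$. Lemma \ref{division} also gives $\dist(k_{\zeta'},\C k_\zeta)\le C|\Phi(\zeta')|\le C|t-t'|/t$. So $|\ip{k_\zeta}{k_{\zeta'}}|\ge1/2$ when $|t-t'|\le ct$. Evaluating $\ip{Ak_\zeta}{k_{\zeta'}}$ in two ways with \eqref{eigen}, we find $|\widetilde A(\zeta)-\widetilde A(\zeta')|\le C/(\lambda t)$ for such $t'$. Summation of a geometric series yields
\[
 |\widetilde A(\zeta(p,t))-\widetilde A(\zeta(p,t_0))|\le C/(\lambda t).
\]
By strong convergence, $\widetilde A(\zeta(p,t_0))\to1$ uniformly on $W$. Thus, for large $\lambda$, we have $\widetilde A(\zeta(p,t))\ge1/2$ whenever $C'/\lambda\le t\le t_0$.

Finally, $w\le C(1-|z|^2)^m$ in the above coordinates, so $\|G^l\|^2\le Ct^{n+1+m-2l}$ for a fixed large integer $l$. As $G(\zeta)\approx1/t$, this gives $\|K_\zeta\|^2w(\zeta)\ge ct^{-n-1}$. Therefore
\[
 \cN_\DD(\lambda)\ge\Tr A=\int_\Omega\widetilde A(\zeta)\|K_\zeta\|^2w\ge c\int_{C'/\lambda}^{t_0}t^{-n-1}dt\ge c'\lambda^n.\qedhere
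\]
\end{proof}

\section{Spectral triples}\label{sectriples}

\subsection{Spectral triples on arbitrary pseudoconvex domains}

\begin{prop}\label{log}
Let $\psi:=\log(\sup r/r)$ and $\DD:=P\psi P$. Then $\DD$ is selfadjoint and nonnegative on $A^2_w$, and
\[
 \Lip_\DD(\T_f)\le C_1\|f\|_\infty\quad\text{for all }f\in L^\infty(\Omega),\qquad\cN_\DD(\lambda)\le Ce^{2n\lambda}.
\]
If $\log(1/r)$ is plurisubharmonic, then $C_1$ can be taken independent of $m$.
\end{prop}

\begin{proof}
By \eqref{df}, (D) applies to the function $\eta_0\log(1/r_0)$ and the form $\dbar(r_0^{is}u)$, $u\in A^2_w$. It gives $\|P^\perp r_0^{is}P\|\le C|s|$. If $\log(1/r)$ is plurisubharmonic, we take $\phi=m\log(1/r)$, and $C$ does not depend on $m$. Taking adjoints, we get $\|[r_0^{is},P]\|\le C|s|$. So $P$ is Lipschitz for $\log(1/r_0)$, hence for its bounded perturbation $\psi$. Multiplication by $f$ commutes with $\psi$, and \eqref{compress} gives the first bound.

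If $\ip{\psi u}u\le\lambda\|u\|^2$, then at least half of the mass of $|u|^2w$ lies in $\{\psi\le2\lambda\}$. Lemma \ref{count} gives the second bound.
\end{proof}

\subsection{Spectral triples on domains with a Reeb field}

\begin{definition}
A \emph{Reeb field} is a smooth real vector field on $\pOm$ which is transverse to the complex tangent bundle $T^c\pOm$ and whose flow preserves $T^c\pOm$.
\end{definition}

A strictly pseudoconvex boundary has one, namely the Reeb field of a contact form. So does any domain with a transverse circle action by automorphisms smooth up to the boundary, for instance any convex circular domain, whatever its Levi form. It is enough to have such a field near the weakly pseudoconvex points: on the rest of $\pOm$, contact fields correspond bijectively to their Hamiltonians, and a positive Hamiltonian can be extended.

Extend a Reeb field to a smooth field $\mathsf T=i(Z-\bar Z)$ on $\OOm$, with $Z$ of type $(1,0)$. Changing signs on components of $\pOm$, we arrange that $\mathsf Y:=Z+\bar Z$ satisfies $\mathsf Yr<0$ on $\pOm$. Let $\Psi_s$ be the flow of $\mathsf T$, and define a unitary group on $L^2(w)$ by
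\[
 U_su=e^{isX}u:=J_s\cdot u\circ\Psi_s,\qquad J_s:=\big(|\det\Psi_s'|\;w\circ\Psi_s/w\big)^{1/2}.
\]
The function $J_s(z)$ is smooth and positive on $\R\times\OOm$, because $r\circ\Psi_s/r$ is.

\begin{prop}\label{smooth}
The map $s\mapsto P_s:=U_sPU_s^*$ is smooth in operator norm.
\end{prop}

\begin{proof}
By the group law it suffices to consider small $s$. The bundle $(d\Psi_s)^{-1}T^{0,1}$ is then spanned by fields
\[
 L_k^s=\dbar_k-\sum_j\mu^s_{jk}\partial_j,
\]
with $\mu^s$ smooth in $(s,z)$ and $\mu^0=0$. They annihilate $u\circ\Psi_s$ for holomorphic $u$.

On $\pOm$, the space $(d\Psi_s)^{-1}T^{0,1}\pOm$ has dimension $n-1$, and by hypothesis it lies in $T^{1,0}\pOm\oplus T^{0,1}\pOm$. It therefore consists of all vectors $\sum v_kL^s_k$ with $\sum v_kr_{\bar k}=0$, and these vectors annihilate $r$. It follows that
\begin{equation}\label{contact}
 L_k^sr=r_{\bar k}-\sum_j\mu^s_{jk}r_j=c^s\,r_{\bar k}+r\,e^s_k
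\end{equation}
with $c^s$ and $e_k^s$ smooth in $(s,z)$ up to the boundary.

Using formal adjoints in $L^2(w)$, set $B_s\beta:=J_s^{-1}\sum_k(L_k^s)^*\beta_k$. Explicitly,
\[
 J_sB_s\beta=\vartheta\beta+\sum_{j,k}g^{-1}\dbar_j(g\,\bar\mu^s_{jk}\beta_k)+\frac mr\sum_{j,k}r_{\bar j}\,\bar\mu^s_{jk}\,\beta_k .
\]
By \eqref{contact}, the last term equals $m(1-\bar c^s)r^{-1}\sum r_k\beta_k-m\sum\bar e_k^s\beta_k$. Hence $B_s:\cV\to L^2(w)$ is bounded and depends smoothly on $s$, with $B_0=\vartheta$.

Let $\chi_\eps:=\chi(r/\eps)$, where $\chi$ is smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $u\in A^2_w$ and $\beta\in\cV$,
\[
 \ip{U_su}{B_s\beta}=\lim_{\eps\to0}\int_\Omega u\circ\Psi_s\sum_k(L_k^s\chi_\eps)\bar\beta_k\,w=0 .
\]
Indeed, by \eqref{contact} the sum is supported in $\{r\le2\eps\}$ and bounded by $C(|r^{-1}\sum r_k\beta_k|+|\beta|)$. Thus $P_sB_s=0$.

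By Lemma \ref{onto}, $B_0:\cV\to(A^2_w)^\perp$ has a bounded right inverse $S$. The operators $E_s:=B_sS$ are smooth in $s$, the operator $E_0$ is the inclusion of $(A^2_w)^\perp$, and $P_sE_s=0$. So $\|P_sP^\perp\|\le\|E_s-E_0\|\le C|s|$. Replacing $s$ by $-s$ and conjugating by $U_s$, we also get $\|P(1-P_s)\|\le C|s|$. Hence $\|P_s-P\|\le C|s|$.

The projection $\Pi_s:=E_s(E_s^*E_s)^{-1}E_s^*$ is smooth in $s$ and satisfies $\Pi_s\le1-P_s$. Then $1-P_s-\Pi_s$ is a projection which tends to $0$ in norm. It vanishes for small $s$, so $P_s=1-\Pi_s$ is smooth.
\end{proof}

\begin{theorem}\label{reeb}
Assume that $\pOm$ has a Reeb field, and let $\DD:=PXP+c_0$ with $c_0$ a large constant. Then $\DD\ge1$, and $(\A_B,A^2_w,\DD)$ is a regular spectral triple of dimension $n$. More precisely, $\cN_\DD(\lambda)\approx\lambda^n$ for large $\lambda$, and $\|\ad_\DD^k(\T_f)\|\le C_k\|f\|_{C^k(\OOm)}$.
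\end{theorem}

\begin{proof}
Let $\mathcal S$ be the algebra of operators $a$ on $L^2(w)$ for which $U_saU_s^*$ is smooth in norm. It is preserved by $\ad_X$, and it contains $P$ and the multiplications by smooth functions. So $\DD$ is selfadjoint, and by \eqref{compress} $\ad_\DD$ preserves $P\mathcal SP\supset\A_B$. This gives the commutator bounds, and it gives regularity once $\DD$ is known to be positive.

For $u\in\dom\DD$, holomorphy gives $Xu=\mathsf Yu+bu$ with a fixed $b\in C^\infty(\OOm)$. With $\chi_\eps$ as above,
\[
 2\re\ip{\mathsf Yu}u=-\lim_{\eps\to0}\int_\Omega|u|^2\operatorname{div}(\chi_\eps w\mathsf Y)\ge-C\|u\|^2,
\]
since $\mathsf Y\chi_\eps\le0$ and $\mathsf Yw\le Cw$. So $\DD\ge1$ for large $c_0$.

As $P^\perp XP$ is bounded, we also have $\|\mathsf Yu\|\le\|\DD u\|+C\|u\|$. Parametrize the integral curves of $-\mathsf Y$ by the time $t\approx r$ elapsed from $\pOm$. From $u(t)=u(t+\eps)-\int_t^{t+\eps}u'$ and the monotonicity of $t^m$ we get
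\[
 \int_0^\eps|u|^2t^m\,dt\le2\int_\eps^{2\eps}|u|^2t^m\,dt+2\eps^2\int_0^{2\eps}|u'|^2t^m\,dt .
\]
Hence $\|u\|^2\le C\int_{r\ge c\eps}|u|^2w+C\eps^2\|\mathsf Yu\|^2$. On the spectral subspace $\{\DD\le\lambda\}$ the last term can be absorbed if $\eps=c/\lambda$. Lemma \ref{count} gives $\cN_\DD(\lambda)\le C\lambda^n$, and Theorem \ref{lower} gives the reverse inequality.
\end{proof}

\subsection{Spectral triples on convex domains and domains of finite type}

Here $w=1$ and $n\ge2$. We write $\|\cdot\|_s$ for the norm of the Sobolev space $W^s(\Omega)$, and $\Box^{-1}$ for the $\dbar$-Neumann operator on $(0,1)$-forms. Consider two hypotheses:
\begin{itemize}
\item[(a)] some defining function $\rho=-r$ has nonnegative complex Hessian at every point of $\pOm$;
\item[(b)] a subelliptic estimate $\|\beta\|_\eps\le C(\|\dbar\beta\|+\|\dbar^*\beta\|)$ holds for $(0,1)$-forms, with $0<\eps\le1/2$.
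\end{itemize}
Convex domains satisfy (a). Domains of finite type, which include those with real-analytic boundary, satisfy (b) \cite{Catlin}, and in $\C^2$ one can take for $\eps$ the reciprocal of the type \cite{BS2}. In both cases $P$ and $\Box^{-1}$ are bounded on every $W^s$, $s\ge0$, and in case (b) $\Box^{-1}$ maps $W^s$ into $W^{s+2\eps}$ \cite{BS1,BS2}.

\begin{theorem}\label{finite}
There is a spectral triple $(\A_B,A^2(\Omega),\DD)$ of dimension at most $2n$ in case {\rm(a)}, and at most $n/(2\eps)$ in case {\rm(b)}. In particular, for $n=2$, $d(\Omega)$ is at most the type of $\Omega$.
\end{theorem}

\begin{proof}
Put $\theta:=1/2$ in case (a) and $\theta:=2\eps$ in case (b). For harmonic $u$ and $s\ge0$, the norm $\|u\|_s$ is equivalent to the $W^{s-1/2}(\pOm)$ norm of the boundary value \cite{LM}. So $q(u,v):=\int_{\pOm}u\bar v\,d\sigma$ is a closed positive form on $A^2$, with domain $A^2\cap W^{1/2}$. Let $\Lambda$ be the associated operator. Poisson integrals satisfy $\int_{r<t}|u|^2\le Ct\,q(u,u)$, so Lemma \ref{count} gives $\cN_\Lambda(\lambda)\le C\lambda^n$.

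By the regularity of $P$, the space $A^\infty:=A^2\cap C^\infty(\OOm)$ is a core for $q$, and each $\T_f$ with $f\in C^\infty(\OOm)$ preserves $A^\infty$ and is bounded on the form domain. Choose a smooth field $Z=\sum a_j\partial_j$ with $Z\rho=1$ on $\pOm$, and let $Su:=\sum\partial_j(a_ju)$. For $u,v\in A^\infty$, Stokes' formula gives $q(u,v)=\ip{Su}v$ and
\begin{align*}
 c_f(u,v)&:=q(\T_fu,v)-q(u,\T_{\bar f}v)\\
 &\phantom{:}=\ip{(Zf-\bar Zf)u}v+\ip{Su}{P^\perp\bar fv}-\ip{P^\perp fu}{Sv}.
\end{align*}

The last two terms are of the same kind, and we estimate the first of them. We have $P^\perp\bar fv=\dbar^*\beta$, where $\beta:=\Box^{-1}(v\,\dbar\bar f)$ is closed and smooth on $\OOm$. The field $\sum\bar\beta_k\dbar_k$ is tangential, so it annihilates $Z\rho$ on $\pOm$. Using this after an integration by parts,
\[
 \ip{Su}{\dbar^*\beta}=\sum_{j,k}\ip{\partial_j(u\,\dbar_ka_j)}{\beta_k}
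 =-\sum_{j,k}\ip{u\,\dbar_ka_j}{\dbar_j\beta_k}-\int_{\pOm}u\sum_{j,k}\rho_{j\bar k}\,a_j\bar\beta_k\,d\sigma .
\]
By \eqref{mkh}, the first term on the right is $O(\|u\|\|v\|)$. In case (a), the Cauchy--Schwarz inequality for $(\rho_{j\bar k})$ and \eqref{mkh} bound the boundary integral by $C\|u\|_{1/2}\|v\|$. In case (b), we pair $W^{-\eps}(\pOm)$ with $W^\eps(\pOm)$ and bound it by
\[
 C\|u\|_{1/2-\eps}\|\beta\|_{1/2+\eps}\le C\|u\|_{1/2-\eps}\|v\|_{1/2-\eps}.
\]
The resulting bounds for $c_f$ extend to the form domain.

Let $G_\lambda:=(\Lambda+\lambda)^{-1}$, $\lambda\ge1$. Then $\|G_\lambda x\|_s\le C\lambda^{s-1}\|x\|$ for $s=0$ and $s=1/2$, hence for $0\le s\le1/2$. Since $\ip{[\T_f,G_\lambda]x}y=c_f(G_\lambda x,G_\lambda y)$, we obtain in both cases
\[
 \|[\T_f,G_\lambda]\|\le C\lambda^{-1-\theta}.
\]
Now define
\[
 \DD:=F(\Lambda),\qquad F(x):=\int_2^\infty\Big(1-\frac\lambda{x+\lambda}\Big)\frac{\lambda^{\theta-1}}{\log^2\lambda}\,d\lambda .
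\]
The truncated integrals define bounded operators which converge to $\DD$ on $\dom\DD$. Their commutators with $\T_f$ have norm at most $C\int_2^\infty d\lambda/(\lambda\log^2\lambda)$. So $\T_f$ is Lipschitz. Since $F(x)\ge cx^\theta/\log^2x$ for large $x$, the dimension is at most $n/\theta$.
\end{proof}

\section{Examples of domains with large spectral dimension}\label{secex}

\subsection{A family of domains}

Let $B:=\C\setminus\{\pm1\}$, and let $\varpi:\D\to B$ be its universal covering. The deck group $\Gamma$ is free on two generators. For $z=\varpi(p)$, denote by $p'$ and $p''$ the derivatives of $p$ with respect to $z$. They are holomorphic functions on $\D$, and we fix a branch of $\sqrt{p'}$. The Poincar\'e density $\Theta(z):=|p'|/(1-|p|^2)$ is a real-analytic function on $B$. For $n\ge2$ and $(z,x,x')\in B\times\C\times\C^{n-2}$, put
\[
 \delta(z,x,x'):=1-\Theta^{-2}|x-\partial_z\log\Theta|^2-\Theta^{-1}|x'|^2 .
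\]
For $\Xi=(\xi,\xi')\in\B^{n-1}$, put
\[
 F(p,\Xi):=(\varpi(p),F_p(\Xi)),\qquad F_p(\Xi):=\Big(\frac{p''}{2p'}+\frac{p'\xi}{1-p\xi},\ \frac{\sqrt{p'}\,\xi'}{1-p\xi}\Big).
\]
Since $\partial_z\log\Theta=p''/(2p')+p'\bar p/(1-|p|^2)$, at the point $F(p,\Xi)$ we have
\begin{equation}\label{delta}
 x-\partial_z\log\Theta=\frac{p'(\xi-\bar p)}{(1-p\xi)(1-|p|^2)},\qquad\delta=\frac{(1-|p|^2)(1-|\Xi|^2)}{|1-p\xi|^2}.
\end{equation}
So $F_p$ maps $\B^{n-1}$ biholomorphically onto the ellipsoid $\{\delta(z,\cdot)>0\}$, and over any disc in $B$ the holomorphic map $F$ identifies $\{\delta>0\}$ with a product.

For $\gamma\in\Gamma$, the automorphism $\theta_\gamma:=F_{\gamma p}^{-1}\circ F_p$ of $\B^{n-1}$ depends holomorphically on $p$ and preserves the unit sphere. By the maximum principle it does not depend on $p$, so $\gamma\mapsto\theta_\gamma$ is an action of $\Gamma$. The first component of $\theta_\gamma$ depends only on $\xi$. As $F_p(\bar p,0)$ is the center of the ellipsoid, that component is $\xi\mapsto\overline{\gamma(\bar\xi)}$. In particular, the action is free and properly discontinuous.

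The function $h(z):=\log|z^2-1|$ is harmonic and proper on $B$, and its only critical point is $0$. Its zero set is a lemniscate, which is a deformation retract of $B$.

\begin{lemma}
Let $\chi:\R\to[0,\infty)$ be even and convex, with $\chi(0)=0$, $\chi(1)=1$ and $\chi^2$ smooth. Then $\{\delta>\chi(h)^2\}$ is a smoothly bounded pseudoconvex domain in $\C^n$. It is strictly pseudoconvex where $\chi(h)\ne0$.
\end{lemma}

\begin{proof}
The set is fibered by ellipsoids over the connected set $\{|h|<1\}\Subset B$, so it is bounded and connected. The gradient of $\delta$ in $(x,x')$ vanishes only where $\delta=1$, and there $d\delta=0$. At such a boundary point $|h|=1$, so $d(\chi(h)^2)\ne0$. Thus the boundary is smooth.

Let $\psi:=-\log\delta\circ F$. By \eqref{delta}, $i\partial\dbar\psi$ is the product of the invariant metrics of $\D$ and $\B^{n-1}$. In each of the two variables $p$ and $\Xi$, the function $\psi$ is, up to a constant, the composition of $-\log(1-|\cdot|^2)$ with an automorphism. So each partial differential of $\psi$ has length less than $1$, and $|\partial\psi|^2<2$. This means that $-\sqrt\delta=-e^{-\psi/2}$ is strictly plurisubharmonic. Over a disc in $B$, our domain is therefore a sublevel set of the plurisubharmonic function $\chi(h)-\sqrt\delta$ in the product of a disc and a ball. Both remaining claims follow.
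\end{proof}

We denote this domain by $\Omega_\infty$ when $\chi$ is a fixed smooth function vanishing exactly on $[-1/2,1/2]$. We denote it by $\Omega_M$ when $n=2$ and $\chi(t)=|t|^M$, with $M$ a positive integer.

\subsection{A domain without finitely summable spectral triples}

\begin{theorem}\label{expo}
Let $n\ge2$, $\Omega=\Omega_\infty$, and let $w=g$ be a weight with $m=0$. For every spectral triple $(\A_B,A^2_w,\DD)$ there is $c>0$ such that $\cN_\DD(\lambda)\ge e^{c\lambda}$ for all large $\lambda$. In particular, $d(\Omega_\infty)=\infty$.
\end{theorem}

\begin{proof}
\emph{Restriction to the fibers.} Let $B_0:=\{|h|<1/2\}$. Its preimage $\widetilde B_0$ in $\D$ is connected, and over $B_0$ the domain coincides with $\{\delta>0\}$. For $p\in\widetilde B_0$ define
\begin{equation}\label{Rp}
 R_pu:=u(F(p,\cdot))\,\det F_p' .
\end{equation}
By the local product structure, $R_p:A^2_w\to A^2(\B^{n-1})$ is bounded and holomorphic in $p$. By (OT), $R_pR_p^*\ge c$. Moreover $R_{\gamma p}=\pi(\gamma)R_p$, where $\pi$ is the unitary representation of $\Gamma$ induced by the maps $\theta_\gamma$. The action on $\B^{n-1}$ has a measurable fundamental domain, so $\pi$ is contained in a multiple of the regular representation.

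The operator $Q(z):=R_p^*R_p$ depends only on $z=\varpi(p)$. Locally uniformly in $z$, its spectrum lies in a set $\{0\}\cup[c,C]$. Let $Q^+$ be the inverse of $Q$ on its range, extended by zero. It is given by holomorphic functional calculus, and $R_pQ^+R_p^*=1$. Consequently
\begin{equation}\label{pde}
 \partial Q=R_p^*\,\partial_zR_p,\qquad\partial\dbar Q=(\partial_zR_p)^*\,\partial_zR_p=(\dbar Q)\,Q^+\,(\partial Q).
\end{equation}
For $f\in C_c^\infty(B_0)$, viewed as a function on $\OOm$, Fubini's theorem gives $\T_{f/g}=\int_{B_0}fQ$.

\emph{The operators $Q$ and $\partial Q$ are Lipschitz, with locally bounded seminorms.} Fix a closed disc $\mathcal U\subset B_0$ of radius at most $1$. By the uniform boundedness principle, there is $k$ such that $\Lip_\DD(\int fQ)\le C\|f\|_{C^k}$ for all smooth $f$ supported in $\mathcal U$. For $s\in\R$, put
\[
 W:=e^{is\DD}Qe^{-is\DD}-Q,\qquad\omega:=\|W\|+\|\nabla W\| .
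\]
Both terms of $W$ satisfy the second equation in \eqref{pde}, with the same bounds and the same spectral gap. Subtracting, we get $\|\Delta W\|\le C\omega$ on $\mathcal U$, with $C$ independent of $s$.

Let $\varsigma$ be a smooth radial function of integral $1$ supported in the unit disc. The Dirac mass minus $\varsigma$ is the Laplacian of a function $G$ supported in that disc, with $G,\nabla G\in L^1$. Let $d(z)$ be the distance from $z\in\mathcal U$ to $\partial\mathcal U$. At points where $d(z)>\eps$,
\[
 W=\eps^{-2}\varsigma(\cdot/\eps)*W+G(\cdot/\eps)*\Delta W,\qquad\text{so}\qquad
 \omega(z)\le C|s|\eps^{-k-3}+C\eps\sup_{|z'-z|\le\eps}\omega(z').
\]
Take $\eps=\eps_0d(z)$ with $\eps_0\le1/2$. The finite number $S:=\sup_{\mathcal U}d^{k+3}\omega$ then satisfies $S\le C|s|\eps_0^{-k-3}+2^{k+3}C\eps_0S$. For small $\eps_0$ this gives $S\le C'|s|$, which is the claim. The Cauchy formula now gives the same property for $Q^+$ and its square root.

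\emph{The monodromy is Lipschitz.} Fix $p_0\in\widetilde B_0$, and join it to $\gamma p_0$ by a smooth path $p(t)$ in $\widetilde B_0$, with projection $z(t)$. By \eqref{pde}, the operator $Y(t):=R_{p_0}^*R_{p(t)}$ solves
\[
 \dot Y=\dot z\,Y\,Q^+\,\partial Q,\qquad Y(0)=Q(z(0)).
\]
Gronwall's lemma, applied to $e^{is\DD}Ye^{-is\DD}-Y$, shows that $R_{p_0}^*\pi(\gamma)R_{p_0}$ is Lipschitz. Let $V:=R_{p_0}Q^+(z(0))^{1/2}$, so that $VV^*=1$. The operators $u_\gamma:=V^*\pi(\gamma)V$ are Lipschitz. On the range of the projection $u_1$ they form a unitary representation equivalent to $\pi$.

\emph{Counting.} As $u_1$ preserves $\dom\DD$, its range contains a unit vector $y\in\dom\DD$. If $\gamma$ has word length at most $j\ge1$, then $\|\DD u_\gamma y\|\le C_2j$ by the Leibniz rule. So $\|Eu_\gamma y\|^2\ge1/2$, where $E$ is the spectral projection of $\DD$ for $[-2C_2j,2C_2j]$.

Let $\mu$ be the uniform probability on the two free generators and their inverses. Let $X_0$ be the projection onto $\C y$, and $X_j:=\sum_\gamma\mu^{*j}(\gamma)\,u_\gamma X_0u_\gamma^*$. The representation $\pi\otimes\bar\pi$ on Hilbert--Schmidt operators is again contained in a multiple of the regular representation, in which $\mu$ has norm $\sqrt3/2$ \cite{Kesten}. Hence
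\[
 \tfrac12\le\Tr(EX_j)\le\cN_\DD(2C_2j)^{1/2}\,\|X_j\|_{HS}\le\cN_\DD(2C_2j)^{1/2}\,(\sqrt3/2)^j.\qedhere
\]
\end{proof}

\subsection{Real-analytic domains in $\C^2$}

The boundary of $\Omega_M$ contains no analytic disc. The monodromy is felt only in a thin neighborhood of the lemniscate, and we shall follow it there with wave packets.

\begin{theorem}\label{analytic}
The domain $\Omega_M\subset\C^2$ has real-analytic boundary and type $4M$. There is an absolute constant $c_*>0$ such that
\[
 c_*M\le d(\Omega_M)\le4M\qquad\text{for all }M\ge1 .
\]
\end{theorem}

The proof needs two lemmas. In this subsection $w=1$. Constants may depend on $M$, but not on the large integer $N$ or on the point $p_0$ introduced below. By \eqref{delta}, the fiber of $\Omega_M$ over $z=\varpi(p)$ is, in the coordinate $\xi$, the Euclidean disc
\[
 E_p:=\{\xi:\ 1-|\xi|^2>\sigma|1-p\xi|^2\},\qquad\sigma:=h(z)^{2M}/(1-|p|^2).
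\]
Formula \eqref{Rp} identifies $L^2$ of this fiber isometrically with $L^2(E_p)$. Put $\nu:=N^{-2}$ and
\[
 \ell(u):=\Big(\frac{\pi(2\nu)^{2N+2}}{(2N+1)!}\Big)^{1/2}u^{(N)}(1-\nu),\qquad\phi(\xi):=c_N\,(\xi-1-\nu)^{-N-2},
\]
with $c_N$ chosen so that $\ell(\phi)=1$. The Bergman kernel of the half-plane $\re\xi<1$ shows that both $\ell$ and $\phi$ have norm $1$ in its Bergman space. Since $(2N+1)!\ge4^NN!^2$, we have $|c_N|\le CN\nu^{N+1}$. Finally, let
\[
 \tau(p):=(N+1)N^2\,\frac{|1-p|^2}{1-|p|^2},\qquad s(p):=\tau(p)\,h(z)^{2M}.
\]

\begin{lemma}\label{fiber}
Assume that $|1-p|\ge c$ and $s=s(p)\le\sqrt N$, with $N$ large. Let $\phi_p\in A^2(E_p)$ be the element of least norm with $\ell(\phi_p)=1$, and $\varrho:=\|\phi_p\|^2$. Then
\[
 \varrho\approx e^{-s},\qquad\|\phi-\phi_p\|^2_{A^2(E_p)}\le C\varrho\,(1+s^2)/N .
\]
\end{lemma}

\begin{proof}
We have $\sigma\le CsN^{-3}$. The disc $E_p$ has center $\sigma\bar p+O(\sigma^2)$ and radius $R=1-\sigma(1+|p|^2)/2+O(\sigma^2)$. So $1-\nu$ lies inside it and $1+\nu$ outside, and their distances to $\partial E_p$ are
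\[
 d_\mp=\nu\mp\tfrac12\sigma|1-p|^2+O(\sigma^2)=\nu\Big(1\mp\frac s{2N+2}\Big)+O(\sigma^2).
\]
Enclosing $E_p$ in a half-plane, we get $\|\phi\|^2\le(d_+/\nu)^{-2N-2}$. On the unit disc, the squared norm of $u\mapsto u^{(N)}(a)$ is
\[
 \frac1\pi\sum_{j\ge0}\frac{(j+N+1)!\,(j+N)!}{j!^2}|a|^{2j}\le\frac1\pi\sum_{j\ge0}\frac{(j+2N+1)!}{j!}|a|^{2j}=\frac{(2N+1)!}{\pi(1-|a|^2)^{2N+2}} .
\]
After scaling, $\|\ell\|^2\le\big((1-d_-/2R)\,d_-/\nu\big)^{-2N-2}$ on $A^2(E_p)$. Therefore
\[
 \log\|\phi\|^2\le-s+C(1+s^2)/N,\qquad\log\|\ell\|^2\le s+C(1+s^2)/N .
\]
Both claims follow, because $\varrho=\|\ell\|^{-2}\le\|\phi\|^2$ and $\|\phi-\phi_p\|^2=\|\phi\|^2-\varrho$.
\end{proof}

Whenever $1-\nu\in E_p$, let $y_p\in A^2(\Omega_M)$ be defined by $\ip u{y_p}=\ell(R_pu)$. It depends antiholomorphically on $p$, and $(\T_z-\varpi(p))^*y_p=0$. Fix a point $p_*\in\D$ over the lemniscate, and a small open disc $J$ centered at $1$ with $p_*\notin J$.

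\begin{lemma}\label{packet}
Let $z_0=\varpi(p_0)$ lie on the lemniscate, and assume that $|1-p_0|\ge c$ and $\tau(p_0)\le N^{M/9}$. Write $y$ and $y'$ for the values of $y_p$ and $\partial_{\bar z}y_p$ at $p_0$. Then, for large $N$:
\begin{itemize}
\item[\rm(i)] $\|y\|\ge c'$, and $y'=ay+(\T_z-z_0)v+\mathcal E$ with $a\in\C$, $\|v\|\le CN^{1/6}$ and $\|\mathcal E\|\le CN^{-1/6}$;
\item[\rm(ii)] all but a fraction $o(1)$ of the mass of $|y|^2$ lies in $F(\mathcal U_{p_0}\times(J\cap\D))$, where $\mathcal U_{p_0}$ is the lift through $p_0$ of the disc $|z-z_0|<1/10$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{The local scale.} Identify $\mathcal U_{p_0}$ with its projection, and put
\[
 \kappa:=\tau(p_0)^{1/2M},\qquad L:=\log^2N,\qquad H(z):=\kappa\log\frac{z^2-1}{z_0^2-1},
\]
with $H(z_0)=0$. Then $cN^{3/2M}\le\kappa\le N^{1/18}$ and $\re H=\kappa h$. Let $U$ be the component of $\{|H|<L\}$ containing $z_0$. On $U$ we have $|z-z_0||z+z_0|\le CL/\kappa$, so the diameter of $U$ is at most $C(L/\kappa)^{1/2}$. Also, $U$ contains a disc $U_0$ of radius $c/\kappa$ about $z_0$ on which $|H|\le1$. The function $\log\tau$ has bounded gradient in the Poincar\'e metric, so $s=(\re H)^{2M}+o(1)$ on $U$. By Lemma \ref{fiber},
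\begin{equation}\label{onU}
 \varrho\approx e^{-(\re H)^{2M}},\qquad\|\phi-\phi_p\|^2\le N^{-2/3}\varrho\qquad\text{on }U .
\end{equation}

\emph{Kernels in one variable.} Let $e_0,e_1\in A^2(U,\varrho)$ represent the functionals $e\mapsto e(z_0)$ and $e\mapsto e'(z_0)$. Testing on constants gives $\|e_0\|\ge c$. By the mean value formulas, $e_0$ and $e_1$ are the projections onto $A^2(U,\varrho)$ of functions supported in $U_0$, of norm at most $C\kappa^2$.

Let $e$ be the projection of such a function $b$, and put $\omega:=\exp\big(\eps(1+|H|^2)^{1/2}\big)$, with $\eps>0$ small. The weight $\varrho\,\omega^{-2}$ is comparable to the exponential of minus the function
\[
 (\re H)^{2M}-\cos(\re H)+2\log\omega,
\]
whose Laplacian is at least $|H'|^2/2$. Moreover $|\dbar(\omega^2e)|\le2\eps|H'|\,\omega^2|e|$. By (H) we can write $\omega^2e=\tilde e+x$, with $\tilde e$ holomorphic and $\|x/\omega\|\le C\eps\|\omega e\|$ in $L^2(U,\varrho)$. Hence
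\[
 \|\omega e\|^2=\ip b{\tilde e}+\ip ex\le(1+C\eps)\|\omega b\|\,\|\omega e\|+C\eps\|\omega e\|^2 .
\]
For a small fixed $\eps$ this gives $\|\omega e\|\le C\|b\|$. Writing $\|\cdot\|_{\rm out}$ for the norm over $U\cap\{|H|\ge L/2\}$, we conclude that $\|e_0\|_{\rm out}$ and $\|e_1\|_{\rm out}$ are $O(N^{-\infty})$.

Let $e_1-ae_0$ be the component of $e_1$ orthogonal to $e_0$, so that $|a|\le C\kappa^2$. It vanishes at $z_0$, hence equals $(z-z_0)e_2$ with $e_2$ holomorphic. Treating $U_0$ and its complement separately, we find $\|e_2\|\le C\kappa^3\le CN^{1/6}$ and $\|e_2\|_{\rm out}=O(N^{-\infty})$.

\emph{Passage to two variables.} Define an isometry $\iota:A^2(U,\varrho)\to L^2(\Omega_M)$ by $\iota e:=e(z)\phi_p(\xi)$ over $U$, and $\iota e:=0$ elsewhere. On each fiber, $\ip\cdot{\phi_p}=\varrho\,\ell$. So for holomorphic $u$ the function $\iota^*u$ is $p\mapsto\ell(R_pu)$, and
\[
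 y=P\iota e_0,\qquad y'=P\iota e_1 .
\]
Take $\chi_0\in C_c^\infty(U)$ with $0\le\chi_0\le1$, $\chi_0=1$ where $|H|\le L/2$, and $|\nabla\chi_0|\le C\kappa$. By \eqref{onU},
\begin{equation}\label{approx}
 \|\iota e-\chi_0e\phi\|\le\|e\|_{\rm out}+N^{-1/3}\|e\|,\qquad\|\dbar(\chi_0e\phi)\|\le C\kappa\|e\|_{\rm out}.
\end{equation}
Applying (H) on $\Omega_M$, we obtain $\|P^\perp\iota e\|\le C\kappa\|e\|_{\rm out}+N^{-1/3}\|e\|$. For $e=e_0$ this gives $\|y\|\ge\|e_0\|/2$. For $e=e_2$ it gives the rest of (i), with
\[
 v:=P\iota e_2,\qquad\mathcal E:=P\big((z-z_0)P^\perp\iota e_2\big).
\]
With \eqref{approx}, it also shows that $\|y-\chi_0e_0\phi\|=o(\|y\|)$. Outside $J$ we have $|\phi|\le N^{-N}$, whereas $\varrho\ge e^{-N}$ on $U$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{analytic}]
The defining function $r=\delta-h^{2M}$ is real-analytic. Near a boundary point with $h=0$ and $\xi=\xi_0$, the domain is given by $\re\log(\xi/\xi_0)+q\,h^{2M}<0$ with $q$ smooth and positive. The lowest Taylor term of $h^{2M}$ is nonnegative, so it cannot be cancelled by a harmonic term. The type at such a point is therefore the order of vanishing of $h^{2M}$, which is $4M$ at $z=0$ and $2M$ elsewhere. Theorem \ref{finite} gives the upper bound.

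For the lower bound we may assume $M\ge72$, since $d(\Omega_M)\ge2$. Given a spectral triple, take $A$ as in \eqref{A} with $\lambda:=N^{25}$, and put $\alpha(p):=\ip{Ay_p}{y_p}/\|y_p\|^2$. At a point $p_0$ as in Lemma \ref{packet}, the relation $(\T_z-z_0)^*y=0$ gives
\begin{equation}\label{slow}
 \partial_{\bar z}\alpha=\frac{\ip{(A-\alpha)y'}y}{\|y\|^2}=\frac{\ip{[A,\T_z]v}y+\ip{(A-\alpha)\mathcal E}y}{\|y\|^2}=O(N^{-1/6}).
\end{equation}

\emph{The starting value.} We claim that $\alpha(p_*)\to1$ as $N\to\infty$. At a point $\zeta\in\Omega_M$, with $r=r(\zeta)$, apply Lemma \ref{division} to a fixed small multiple of the translation by $-\zeta$. The Schwarz lemma on a ball of radius $cr$ allows $C_\zeta=Cr^{-5/2}$, so
\[
 \|(A-\widetilde A(\zeta))k_\zeta\|\le C\lambda^{-1}r^{-5/2}.
\]
We have $c\le\|K_\zeta\|\le Cr^{-2}$ and $\|\nabla_\zeta K_\zeta\|\le Cr^{-3}$. Differentiating as in \eqref{slow}, we get $|\nabla\widetilde A|\le C\lambda^{-1}r^{-11/2}$. Integration from a fixed point $\zeta_0$ yields
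\[
 \|(A-\widetilde A(\zeta_0))K_\zeta\|\le C\lambda^{-1}r^{-8}.
\]
Now express $\ell$ by Cauchy's formula on the circle of radius $\nu(1-1/N)$ about $1-\nu$. Using $(2N+1)!\ge4^NN!^2$ again, this writes $y_{p_*}$ as an integral of kernels $K_\zeta$ with $r(\zeta)\ge cN^{-3}$, against a measure of bounded total variation. So $\|(A-\widetilde A(\zeta_0))y_{p_*}\|\le C/N$. Since $\|y_{p_*}\|\ge c'$ and $\widetilde A(\zeta_0)\to1$, the claim follows.

\emph{Branching.} The group $\Gamma$ is a lattice, so the pairs of fixed points of its hyperbolic elements are dense in $\partial\D\times\partial\D$. Choose two such elements with distinct attracting points in $J$ and repelling points outside $\overline J$. High powers $\gamma_1,\gamma_2$ of them map $J$ onto disjoint subsets of $J$. For the $2^j$ positive words $\gamma$ of length $j$ in $\gamma_1,\gamma_2$, the sets $\gamma J\subset J$ are pairwise disjoint, and $\gamma^{-1}p_*\notin J$.

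The preimage of the lemniscate in $\D$ is connected. Join $p_*$ within it to $\gamma_1^{-1}p_*$ and to $\gamma_2^{-1}p_*$. Concatenating translates of these two paths, we join $p_*$ to each $\gamma^{-1}p_*$ by a path of hyperbolic length $O(j)$, which stays at bounded hyperbolic distance from $\D\setminus J$. Along it,
\[
 |1-p|\ge c,\qquad\tau(p)\le CN^3e^{C_3j},
\]
where $C_3$ is an absolute constant. With $j:=\lfloor C_3^{-1}(M/9-4)\log N\rfloor$, Lemma \ref{packet} applies at every point of all these paths. By \eqref{slow}, $\alpha(\gamma^{-1}p_*)=1-o(1)$ uniformly in $\gamma$.

Since $F(\gamma^{-1}p,\xi)=F(p,\theta_\gamma\xi)$, Lemma \ref{packet}(ii) says that $y_{\gamma^{-1}p_*}$ is concentrated in the set $F(\mathcal U_{p_*}\times\theta_\gamma(J\cap\D))$. These sets are pairwise disjoint, because $\theta_\gamma J$ is the complex conjugate of $\gamma J$. Normalize the vectors and restrict each one to its set. We obtain $2^j$ orthogonal vectors $x_\gamma\in L^2(\Omega_M)$ with $\|x_\gamma\|\le1$ and $\ip{APx_\gamma}{x_\gamma}=1-o(1)$. Hence $\cN_\DD(N^{25})\ge\Tr A\ge2^{j-1}$ for large $N$, and the dimension is at least $(M/9-4)\log2/(25C_3)$.
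\end{proof}

We do not know whether the bound in case (a) of Theorem \ref{finite} is sharp.

\begin{question}
What is the supremum of $d(\Omega)$ over smoothly bounded convex domains in $\C^n$? It lies between $n$ and $2n$.
\end{question}

\section{Berezin--Toeplitz star products}

Fix $r$ and $g$, and let $A^2_m$ be the Bergman space with weight $r^mg$, $m=0,1,2,\dots$. As in \cite[Section 6]{EFI}, put
\[
 \mathbf H:=\bigoplus_mA^2_m,\qquad\T_f^\oplus:=\bigoplus_m(\T_f\text{ on }A^2_m),\qquad\mathbf N:=\bigoplus_m(m+n+1).
\]
Let $\A^\oplus$ be the algebra generated by $\mathbf N^{-1}$ and the $\T_f^\oplus$ with $f\in C^\infty(\OOm)$. In \cite{EFI}, $\Omega$ is strictly pseudoconvex, $\log(1/r)$ is strictly plurisubharmonic, and $g$ is the Monge--Amp\`ere determinant of $r$. Asymptotic expansion as $m\to\infty$ then maps $\A^\oplus$ onto the algebra of formal series generated, under the Berezin--Toeplitz star product, by $C^\infty(\OOm)$ and the deformation parameter.

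\begin{remark}
In the arXiv version of \cite{EFI}, Theorem 6.2 is stated for this formal algebra, represented by $f\mapsto\T_f^\oplus$. That assignment does not respect all relations of the formal algebra. If $f_1,f_2\ge0$ are nonzero and have disjoint supports, then $f_1\star f_2=0$ because the star product is bidifferential, whereas $\T_{f_1}^\oplus\T_{f_2}^\oplus$ is injective. What the argument of \cite{EFI} does establish is a spectral triple of dimension $n+1$ for $\A^\oplus$, and this is the algebra we use.
\end{remark}

\begin{theorem}\label{star}
Let $\Omega\subset\C^n$ be a smoothly bounded pseudoconvex domain.
\begin{itemize}
\item[\rm(i)] Every spectral triple $(\A^\oplus,\mathbf H,\DD)$ has dimension at least $n$.
\item[\rm(ii)] If $\pOm$ has a Reeb field, in particular if $\Omega$ is strictly pseudoconvex, there is a regular one of dimension $n$.
\item[\rm(iii)] If $\log(1/r)$ is plurisubharmonic, which can always be arranged, there is one with $\cN_\DD(\lambda)\le Ce^{2n\lambda}$.
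\item[\rm(iv)] For $n\ge2$ and $\Omega=\Omega_\infty$, each of them satisfies $\cN_\DD(\lambda)\ge e^{c\lambda}$ for some $c>0$ and all large $\lambda$.
\end{itemize}
\end{theorem}

\begin{proof}
The projection $E$ onto $A^2_0$ is the spectral projection of $\mathbf N^{-1}$ for an isolated eigenvalue, so it is Lipschitz. By \eqref{compress}, $\DD_0:=E\DD E$ defines a spectral triple for $\A_B$ on $A^2_0$, and $\cN_{\DD_0}(\lambda)\le\cN_\DD(\lambda+C)$. Thus (i) and (iv) follow from Theorems \ref{lower} and \ref{expo}.

For (ii) we form a weighted direct sum, as in \cite{Falk}, and also shift the summands. Let $\DD_m\ge1$ be the operator of Theorem \ref{reeb} on $A^2_m$, so that $\cN_{\DD_m}(\lambda)\le C_m\lambda^n$ and $\|\ad_{\DD_m}^k(\T_f)\|\le C_{m,k}\|f\|_{C^k}$. Choose $0<\eps_m\le1$ with $\eps_mC_{m,k}\le1$ for $1\le k\le m$, and put
\[
 \DD:=\bigoplus_m(\eps_m\DD_m+c_m),\qquad c_m>0 .
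\]
This positive operator commutes with $\mathbf N$, and every $\ad_\DD^k(\T_f^\oplus)$ is bounded. If $c_m\to\infty$ fast enough, then
\[
 \cN_\DD(\lambda)\le\lambda^n\sum_{c_m\le\lambda}C_m\eps_m^{-n}\le\lambda^n\log\lambda\qquad(\lambda\ge2).
\]
So we have a regular spectral triple, whose dimension is $n$ by (i).

For (iii), let $\DD_m$ be the operator of Proposition \ref{log} on $A^2_m$, and put $\DD:=\bigoplus_m(\DD_m+c_m)$. The commutator bound is uniform in $m$, so every $\T_f^\oplus$ is Lipschitz. Finally, $\cN_\DD(\lambda)\le\sum_mC_me^{2n(\lambda-c_m)}\le Ce^{2n\lambda}$ if $c_m\to\infty$ fast enough.
\end{proof}

\section*{Appendix. Proof of Lemma \ref{onto}}

\begin{proof}
After changing $g$ we may assume that $r=r_0$. Let $\Omega^\eps:=\{r>\eps\}$, where $\eps=0$ if $m=0$, and $\eps>0$ is small if $m>0$. This domain is smoothly bounded and pseudoconvex, and $w$ is smooth and positive on its closure. Let $P_\eps$ be its weighted Bergman projection.

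By (H), $\dbar$ maps onto the closed $(0,1)$-forms on $\Omega^\eps$, with bounds independent of $\eps$. By duality, $v-P_\eps v=\dbar^*\beta^\eps$ for a closed form $\beta^\eps$ with $\|\beta^\eps\|\le C\|v\|$. From \eqref{mkh} with $\phi=-\log w$, the density of smooth forms and \eqref{df}, we get
\[
 \sum_{j,k}\|\dbar_j\beta^\eps_k\|^2+m\eta_0\Big\|r^{-1}\sum_kr_k\beta^\eps_k\Big\|^2\le C\|v\|^2\qquad\text{on }\Omega^\eps .
\]

Suppose that $m=0$. For a smooth $\beta\in\dom\dbar^*$, the function $b:=\sum r_k\beta_k$ vanishes on $\pOm$. Hardy's inequality and an integration by parts give
\[
 \|b/r\|\le C\|\nabla b\|\le C'\|\dbar b\|\le C''\Big(\|\beta\|+\sum\|\dbar_j\beta_k\|\Big).
\]
By density the resulting bound holds for $\beta^0$, so $\beta^0\in\cV$.

Suppose that $m>0$, and extend all functions by zero. Any weak limit of $P_\eps v$ as $\eps\to0$ lies in $A^2_w$, hence is orthogonal to $v$. So $\|P_\eps v\|^2=\ip{P_\eps v}v\to0$. A weak limit $\beta$ of the forms $\beta^\eps$ therefore satisfies $\vartheta\beta=v$, and it belongs to $\cV$ by the uniform bounds.
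\end{proof}

\end{document}
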